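\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\I}{\mathbf 1}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{A second law of entanglement with correlated catalysts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The manipulation of mixed entangled states is known to be irreversible under the channels that preserve states with positive partial transpose (PPT). We show that it becomes reversible if these channels may use a catalyst whose state is returned exactly and whose correlation with the output vanishes asymptotically in trace distance. The optimal rate of conversion between any two non-PPT bipartite states is then the ratio of their regularized PPT relative entropies. In particular, a catalyst can strictly lower the vanishing-error entanglement cost. The catalyst is built from orthogonal states whose partial transposes lie almost on a line. We also show that reversibility fails if the catalyst must be returned exactly uncorrelated, and that it fails for non-entangling channels with arbitrary correlated catalysts. The last statement answers a question of Lami, Regula and Streltsov.
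\end{abstract}

\section{Introduction}

Entanglement is often compared with entropy, and for pure states the comparison is exact. Many copies of one state can be turned into copies of another and back without loss, and a single function fixes the rate of exchange \cite{BBPS}. The second law gives the same structure to equilibrium thermodynamics \cite{LY}. For mixed states there are two functions instead of one: the number $E_d$ of Bell pairs that can be distilled per copy, and the number $E_c$ that a copy costs. Every asymptotically well behaved measure of entanglement lies between them \cite{HHH}, and under local operations and classical communication (LOCC) they can differ \cite{VC}. A long-standing problem, recorded by Plenio \cite{P}, is to find out which operations must be admitted for this gap to close.

An early candidate was based on the partial transpose \cite{APE}. Wang and Duan \cite{WD} showed, however, that a gap remains under completely PPT-preserving channels. Lami and Regula \cite{LR} then proved the same for all channels that preserve PPT states, and for all channels that preserve separable states. (See \cite{KB} for a stronger form of this result.) Reversibility does hold if the channels may create a little entanglement \cite{BP1,HY,L}, although the amount is exponentially large when measured by negativity \cite{LR}. It also holds with an entanglement battery whose state is allowed to change \cite{GKNS}.

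A natural remaining option is to keep the constraint on the channels exact and to supply a {\it catalyst}, an auxiliary system that must be given back in its initial state but may become correlated with the output. The evidence so far has been negative. Irreversibility persists with such catalysts under LOCC \cite{LRS} and, as Ao, Philip and Streltsov \cite{APS} recently showed, under completely PPT-preserving channels. Parentin and Ganardi \cite{PG} proved that in both classes a catalyst never lowers the vanishing-error cost, although the zero-error cost can be lowered \cite{G}. For PPT-preserving channels, Lami, Regula and Streltsov \cite{LRS} bounded both catalytic rates, but their bounds do not decide even whether $E_d\le E_c$. They asked whether correlated catalysts can improve any conversion rate, what it takes to achieve reversibility, and whether non-entangling channels with catalysts achieve it.

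The main result of this paper is that {\it PPT-preserving channels with correlated catalysts convert all bipartite states reversibly}. As far as we know, this is the first reversible theory of mixed-state entanglement in which the operations are deterministic channels, the free states are preserved exactly, and every auxiliary system is returned in its initial state.

The paper is organized as follows. Section 2 gives the definitions and the main theorem. In Section 3 we construct the catalyst and the channel, and in Section 4 we show that no other choice does better. Section 5 uses a two-qutrit example to show that the theorem has no analogue for non-entangling channels or for uncorrelated catalysts.

\section{Catalytic conversion of entangled states}

All Hilbert spaces are finite dimensional. Every system, including a catalyst, is divided between Alice and Bob, and $X^\Gamma$ denotes the transpose of $X$ on Bob's side in a fixed product basis. We call $A$ a {\it PPT operator} if $A\ge0$ and $A^\Gamma\ge0$. Subscripts such as $Z_C$ denote marginals, logarithms are to base 2, and $\dist(\rho,\omega)=\frac12\|\rho-\omega\|_1$. The maximally entangled state of Schmidt rank $M$ is $\Phi_M=M^{-1}\sum_{i,j}\kb{ii}{jj}$.

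We write $\pm A\le A'$ for $-A'\le A\le A'$. Thus $\pm\Phi_M^\Gamma\le\I/M$, and $\pm\rho^\Gamma\le\I$ for every state $\rho$, since $\Gamma$ preserves the Hilbert--Schmidt norm. We shall often use the rule
\begin{equation}\label{tensor}
\pm A\le A'\ \text{ and }\ \pm B\le B'\quad\Longrightarrow\quad \pm A\otimes B\le A'\otimes B'.
\end{equation}
It follows by expanding $(A'+A)\otimes(B'\pm B)+(A'-A)\otimes(B'\mp B)\ge0$.

A channel is a completely positive, trace preserving map. It is {\it PPT-preserving} if it takes PPT states to PPT states, and {\it completely} so if this remains true after tensoring with an identity map. It is {\it non-entangling} if it takes separable states to separable states. Our definition of conversion is that of \cite{LRS}:

\medskip
{\it A state $\rho$ of $S$ can be converted into a state $\omega$ of $S'$ with error $\varepsilon$ if there are a system $C$, a state $\tau$ of $C$ and a PPT-preserving channel $\Lambda$ from $SC$ to $S'C$ such that $Z=\Lambda(\rho\otimes\tau)$ satisfies}
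\begin{equation}\label{conv}
Z_C=\tau\qquad\text{\it and}\qquad\dist(Z_{S'},\omega)\le\varepsilon .
\end{equation}

The {\it rate} $R(\rho\to\omega)$ is the supremum of the numbers $r\ge 0$ for which $\rho^{\otimes n}$ can be converted into $\omega^{\otimes\lceil rn\rceil}$ with an error that tends to zero. The catalyst may depend on $n$. The distillable entanglement and the cost are $E_d(\rho)=R(\rho\to\Phi_2)$ and $E_c(\rho)=1/R(\Phi_2\to\rho)$.

\subsection{The second law}

For positive operators put $D(A\|B)=\Tr A(\log A-\log B)$, and define
\begin{equation}
E(\rho)=\min_{\sigma\ \text{PPT state}}D(\rho\|\sigma),\qquad
E^\infty(\rho)=\lim_{n\to\infty}\frac1nE(\rho^{\otimes n}).
\end{equation}
The function $E$ is finite, is subadditive on tensor products, and does not increase under PPT-preserving channels. One has $E^\infty(\Phi_2)=1$, and $E^\infty(\rho)>0$ unless $\rho$ is PPT \cite{Pi}.

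\begin{thm}[{\bf Reversibility with correlated catalysts}]\label{main}
Let $\rho$ and $\omega$ be bipartite states, with $\omega$ not PPT. Then
\begin{equation}\label{rate}
\boxed{\ R(\rho\to\omega)=\frac{E^\infty(\rho)}{E^\infty(\omega)}\ }
\end{equation}
In particular, $E_c=E_d=E^\infty$. Every smaller rate $r$ is attained by conversions whose joint output $Z$ satisfies $\dist(Z,\omega^{\otimes\lceil rn\rceil}\otimes\tau)\to0$.
\end{thm}

\noindent{\bf Remarks}

\medskip\noindent
1. Say that an amount $\mu$ of $\omega$ is accessible from an amount $\lambda$ of $\rho$ if $\mu\le\lambda R(\rho\to\omega)$. By \eqref{rate} this holds if and only if $\mu E^\infty(\omega)\le\lambda E^\infty(\rho)$. Thus any two amounts of non-PPT states are comparable, and one function, unique up to scale, decides the direction. (PPT states can be prepared for free.) That $E^\infty$ is also additive on products of different states was proved in \cite{APS}.

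\medskip\noindent
2. There is no conflict with the results of \cite{APS,PG} quoted above. The argument that a catalyst cannot lower the cost runs the channel repeatedly while earlier outputs are kept, and so it needs $\Lambda\otimes\mathrm{id}$ to be allowed whenever $\Lambda$ is. PPT-preserving channels lack this property. For the same reason catalytic conversions cannot simply be composed, and the upper bound in \eqref{rate} needs a proof of its own.

\subsection{Two known results}

For $T\ge0$ let $h(T)$ be the maximum of $\Tr T\sigma$ over PPT states $\sigma$. The following statements hold for every state and every $0<\varepsilon<1$.
\begin{itemize}
\item[F1] {\it Generalized quantum Stein's lemma} \cite{HY,L}: If $c<E^\infty(\rho)$, then for all large $n$ there is an operator $0\le T\le\I$ with $\Tr T\rho^{\otimes n}\ge1-\varepsilon$ and $h(T)\le2^{-cn}$.
\item[F2] {\it Asymptotic equipartition} \cite{BP2}: If $c>E^\infty(\omega)$, then for all large $m$ there are a state $\omega_m$ and a PPT state $\sigma_m$ with $\dist(\omega_m,\omega^{\otimes m})\le\varepsilon$ and $\omega_m\le2^{cm}\sigma_m$.
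\end{itemize}

\section{Attaining the rate}

The difficulty can be seen from F2. An inequality $\omega\le K\sigma$ says that
\begin{equation}\label{delta}
\omega+(K-1)\delta=K\sigma
\end{equation}
for some state $\delta$. The channel of Brand\~ao and Plenio \cite{BP1} prepares $\omega$ when the test $T$ succeeds and $\delta$ when it fails. Since $\delta$ need not be PPT, this channel need not be PPT-preserving. One could instead mix $\delta$ into the successful output, but the amount required by \eqref{delta} would ruin that output.

We use the catalyst as a lever. It has states $\tau_\ell$ whose partial transposes are nearly $\ell$ times one fixed operator. We attach $\omega$ to $\tau_L$ and $\delta$ to $\tau_a$, with $a$ much larger than $L$. After partial transposition a very small admixture of $\delta$ then carries the weight that \eqref{delta} requires.

\subsection{The catalyst}

Part (b) of the next proposition describes the lever. Part (a) says that $\ell$ is the value of an observable whose mean is at most 1 in every PPT state.

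\begin{prop}[{\bf Almost collinear partial transposes}]\label{cat}
For every integer $a\ge2$ there is a bipartite system $C$ with an operator $Y\ge0$, states $\tau_1,\dots,\tau_a$, a Hermitian operator $G$, and a state $\pi$ that is diagonal in the product basis, such that for all $\ell$:
\begin{itemize}
\item[(a)] $\pm Y^\Gamma\le\I$ and $Y\tau_\ell=\ell\,\tau_\ell$.
\item[(b)] $\tau_\ell^\Gamma=\ell\,G+H_\ell$, where $\pm G\le4\pi$ and $\pm H_\ell\le4\pi$.
\end{itemize}
\end{prop}

We first find matrices that are affine in $\ell$ on a certain set of entries, and then suppress the other entries under $\Gamma$. The second step adapts the twisting by controlled unitaries that is used to construct PPT states with a secret key \cite{HHHO,HPHH}.

\begin{proof}
{\it Step 1: Matrices on the edges of a cube.} Let $e,f$ run over the $N=a2^{a-1}$ edges of the cube $\{0,1\}^a$. Call two distinct edges {\it adjacent} if they share a vertex, and {\it distant} otherwise. Every edge is adjacent to $2(a-1)$ others. Define an $N\times N$ matrix $y$ by
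\[
(yu)(e)=\frac12\sum_{x\in e}\ \sum_{f\ni x}u(f),
\]
where $x$ runs over the two endpoints of $e$. This is half the Gram matrix of the incidence vectors of the edges, so $y\ge0$. Its entries are $1$, $\frac12$ and $0$ for equal, adjacent and distant edges, respectively.

For a nonempty set $I\subset\{1,\dots,a\}$ and an edge $e$ with direction $i$ and endpoint $x$, put
\[
u_I(e)=\begin{cases}(-1)^{\sum_{j\notin I}x_j}&\text{if } i\in I,\\ 0&\text{if } i\notin I.\end{cases}
\]
This does not depend on the choice of endpoint. The sum of $u_I$ over the edges at a vertex $x$ is $|I|(-1)^{\sum_{j\notin I}x_j}$. The sums at the two endpoints of $e$ are equal if $i\in I$ and opposite if $i\notin I$. Hence $yu_I=|I|u_I$. Also $\|u_I\|^2=|I|2^{a-1}$.

Let $t^\ell$ be the average of the projections $u_Iu_I^{\mathsf T}/\|u_I\|^2$ over all $I$ with $|I|=\ell$. It is a real density matrix and $yt^\ell=\ell t^\ell$. If $e$ and $f$ have a common vertex, then $u_I(e)u_I(f)$ is 1 when $I$ contains their directions and 0 otherwise. Therefore
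\begin{equation}\label{entries}
t^\ell_{ee}=\frac1N,\qquad t^\ell_{ef}=\frac{\ell-1}{(a-1)N}\quad\text{for adjacent }e,f .
\end{equation}
Positivity gives $|t^\ell_{ef}|\le1/N$ for distant $e,f$.

\smallskip
{\it Step 2: Suppressing the distant entries.} Take an odd integer $q\ge N^2$ and a primitive $q$-th root of unity $\zeta$. On $\mathbb C^q\otimes\mathbb C^q$ define unitaries
\[
F|i,j\rangle=\zeta^{ij}|j,i\rangle,\qquad V|i,j\rangle=|i+j,i+2j\rangle,
\]
with addition modulo $q$. Their partial transposes are
\begin{gather*}
F^\Gamma=\sum_{i,j}\zeta^{ij}\kb{jj}{ii},\qquad
V^\Gamma=\sum_{i,j}\kb{i+j,j}{i,i+2j},\\
(FV)^\Gamma=\sum_{i,j}\zeta^{(i+j)(i+2j)}\kb{i+2j,j}{i,i+j}.
\end{gather*}
The last two are unitary, while $F^\Gamma$ and its adjoint both have absolute value $\sqrt q\sum_i\kb{ii}{ii}$.

Form the tensor product of one copy of $\mathbb C^q\otimes\mathbb C^q$ for each unordered pair of distant edges, and let $Q$ be its total dimension. Define product unitaries $U_e$ on it as follows. On the factor belonging to a distant pair, the unitary of one member of the pair acts as $FV$, that of the other member acts as $V$, and those of all other edges act as $\I$. On this factor, $U_eU_f^*$ is $F$ or $F^*$ if $\{e,f\}$ is the pair in question. Otherwise it is $\I$, $V$, $FV$ or an adjoint of these, and so has a unitary partial transpose. Consequently the operator
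\[
\Delta_{ef}=Q^{-1}\,\kb{fe}{fe}\otimes\bigl|(U_eU_f^*)^\Gamma\bigr|
\]
is always diagonal. For equal or adjacent edges it is $Q^{-1}\kb{fe}{fe}\otimes\I$ and has trace 1. For distant edges it has trace $q^{-1/2}\le1/N$.

\smallskip
{\it Step 3: The system $C$.} Let $C$ consist of $\mathbb C^N\otimes\mathbb C^N$ and the factors of Step 2. The map
\[
\iota(t)=\sum_{e,f}t_{ef}\,\kb{ee}{ff}\otimes U_eU_f^*
\]
preserves products and adjoints, and $\Tr\iota(t)=Q\Tr t$. In
$\iota(t)^\Gamma=\sum t_{ef}\kb{ef}{fe}\otimes(U_eU_f^*)^\Gamma$
different terms have orthogonal supports and orthogonal ranges. Hence
\begin{equation}\label{abs}
Q^{-1}\,|\iota(t)^\Gamma|=\sum_{e,f}|t_{ef}|\,\Delta_{ef}.
\end{equation}
Put $Y=\iota(y)$ and $\tau_\ell=\iota(t^\ell)/Q$. Then $Y\ge0$, each $\tau_\ell$ is a state, and $Y\tau_\ell=\ell\tau_\ell$. Since $y$ vanishes on distant pairs and has entries at most 1, Eq.~\eqref{abs} gives $|Y^\Gamma|\le\I$. This proves (a).

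Let $g_{ef}=1/((a-1)N)$ for adjacent edges and $g_{ef}=0$ otherwise, and put $G=\iota(g)^\Gamma/Q$. Let $w_{ef}=g_{ef}$ for adjacent edges and $w_{ef}=1/N$ otherwise. By Step 1, the entries of both $g$ and $t^\ell-\ell g$ are bounded in modulus by those of $w$. By \eqref{abs}, both $|G|$ and $|\tau_\ell^\Gamma-\ell G|$ are therefore at most $\Delta=\sum w_{ef}\Delta_{ef}$. Equal, adjacent and distant pairs contribute $1$, $2$ and at most $1$ to $\Tr\Delta$. Thus (b) holds with $\pi=\Delta/\Tr\Delta$.
\end{proof}

\subsection{The channel}

The channel tests the input, measures $Y$, and prepares a new state of output and catalyst. If the test fails, the entanglement of the catalyst is lost, and yet its marginal must be returned exactly. We therefore let the channel recharge a depleted catalyst in $J$ steps, and take for $\tau$ a stationary state of this process.

\begin{prop}[{\bf Conversion in one shot}]\label{shot}
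Let $\rho$ be a state of $S$ and $\omega$ a state of a system $S'$ of total dimension $d$. Let $K\ge2$ and $J\ge1$ be integers with $K^J\ge d$. Suppose that there are a PPT state $\sigma$ and an operator $0\le T\le\I$ with
\[
\omega\le K\sigma,\qquad\Tr T\rho\ge1-\varepsilon,\qquad h(T)\le\frac1{25K},
\]
where $0\le\varepsilon<1$. Then for every $\eta>0$ there are a catalyst $\tau$ and a PPT-preserving channel $\Lambda$ such that $Z=\Lambda(\rho\otimes\tau)$ satisfies
\[
Z_C=\tau,\qquad\dist(Z,\omega\otimes\tau)\le2(J+1)\varepsilon+\eta .
\]
\end{prop}

\begin{proof}
Put $L=K^J$ and define $\delta$ by \eqref{delta}. Choose an integer $a\ge L$ so large that the number $s\in(0,1)$ defined by
\begin{equation}\label{lever}
s\,a=(1-s)L(K-1)
\end{equation}
is at most $\eta/2$. With $C$ as in Proposition \ref{cat}, consider the following states of $S'C$:
\begin{align*}
\Omega_j&=\sigma\otimes\tau_{K^{j+1}}\qquad(0\le j<J),\\
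\Omega_J&=(1-s)\,\omega\otimes\tau_L+s\,\delta\otimes\tau_a,\\
\xi&=\tfrac12(\sigma+\I/d)\otimes\pi .
\end{align*}
The state $\xi$ is PPT. Let $\Pi_0,\dots,\Pi_J$ be the spectral projections of $Y$ for the intervals $[0,K),[K,K^2),\dots,[K^J,\infty)$. Define the channel
\begin{equation}\label{channel}
\boxed{\ \Lambda(X)=\sum_{j=0}^J\Tr[(T\otimes\Pi_j)X]\,\Omega_j+\Tr[((\I-T)\otimes\I)X]\,\xi\ }
\end{equation}

{\it Step 1: Partial transposes of the outputs.} By \eqref{delta} and \eqref{lever},
\[
(1-s)L\,\omega+sa\,\delta=(1-s)LK\sigma .
\]
Proposition \ref{cat}(b), the rule \eqref{tensor} and $L\ge d$ now give
\begin{align*}
\Omega_J^\Gamma&=(1-s)LK\,\sigma^\Gamma\otimes G+(1-s)\,\omega^\Gamma\otimes H_L+s\,\delta^\Gamma\otimes H_a\\
&\ge-4(LK\sigma^\Gamma+\I)\otimes\pi\ \ge\ -8LK\,\xi^\Gamma .
\end{align*}
For $j<J$ we have $\Omega_j^\Gamma\ge-4(K^{j+1}+1)\,\sigma^\Gamma\otimes\pi$, and $\sigma^\Gamma\otimes\pi\le2\xi^\Gamma$. Since $K\ge2$,
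\begin{equation}\label{neg}
\Omega_j^\Gamma\ge-12K^{j+1}\xi^\Gamma\qquad(0\le j\le J).
\end{equation}

{\it Step 2: $\Lambda$ is PPT-preserving.} Let $X$ be a PPT state of $SC$ and put $p_j=\Tr[(T\otimes\Pi_j)X]$. Both $\I+Y$ and $\I+Y^\Gamma$ are positive. Hence so are
\[
A=\Tr_C[(\I\otimes(\I+Y))X]\quad\text{and}\quad A^\Gamma=\Tr_C[(\I\otimes(\I+Y^\Gamma))X^\Gamma].
\]
The second expression shows that $\Tr A\le2$. Since $\sum_jK^j\Pi_j\le\I+Y$, it follows that $\sum_jK^jp_j\le\Tr TA\le2h(T)$. With \eqref{neg} we obtain
\[
\Lambda(X)^\Gamma\ge\Bigl(1-\sum_jp_j-12K\sum_jK^jp_j\Bigr)\xi^\Gamma
\ge\bigl(1-(2+24K)h(T)\bigr)\xi^\Gamma\ge0 .
\]

{\it Step 3: The state of the catalyst.} The map $X\mapsto\Tr_{S'}\Lambda(\rho\otimes X)$ is a channel on the finite dimensional system $C$, so it has a fixed state $\tau$. For this state $Z_C=\tau$, and
\begin{equation}\label{Z}
Z\ge(1-\varepsilon)\sum_j(\Tr\Pi_j\tau)\,\Omega_j .
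\end{equation}
Put $m_j=\Tr(\Pi_j+\dots+\Pi_J)\tau$, so that $m_0=1$. The $C$-marginal of $\Omega_j$ is supported in the range of $\Pi_{\min(j+1,J)}$. Hence \eqref{Z} and $Z_C=\tau$ imply $m_{j+1}\ge(1-\varepsilon)m_j$ for $j<J$. Using \eqref{Z} once more,
\[
Z\ge(1-\varepsilon)^{J+1}(1-s)\,\omega\otimes\tau_L .
\]
Thus $\dist(Z,\omega\otimes\tau_L)\le(J+1)\varepsilon+s$. Taking marginals gives the same bound for $\dist(\tau,\tau_L)$, and the triangle inequality completes the proof.
\end{proof}

\subsection{Many copies}

We can now prove that the rate \eqref{rate} is attained. Let $r>0$ and $c$ satisfy $rE^\infty(\omega)<c<E^\infty(\rho)$, and let $d$ be the dimension of the space of $\omega$. Put $m=\lceil rn\rceil$ and $K=\lceil2^{cn}\rceil$, and fix an integer $J>(r/c)\log d$. Then $K^J\ge d^m$ for large $n$.

Given $\varepsilon$, F1 and F2 supply, for all large $n$, a test $T$ for $\rho^{\otimes n}$ with $h(T)\le1/(25K)$ and a state $\omega_m\le K\sigma_m$. Proposition \ref{shot} with $\eta=\varepsilon$ yields a conversion with
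\[
\dist(Z,\omega^{\otimes m}\otimes\tau)\le(2J+4)\varepsilon .
\]
Since $J$ depends neither on $n$ nor on $\varepsilon$, we may let $\varepsilon$ tend to zero slowly with $n$. This proves the inequality $\ge$ in \eqref{rate} and the last statement of Theorem \ref{main}.

\section{Why the rate cannot be exceeded}

We must bound $E(Z)-E(Z_C)$ from below with an error that is independent of the catalyst. The starting point is a form of Piani's inequality \cite{Pi}, which was applied to catalysts in \cite{LRS}.

\begin{lem}[{\bf Removing a subsystem}]\label{piani}
If $Z$ and $\sigma$ are states of $SC$ and $W>0$ acts on $S$, then
\[
D(Z\|\sigma)\ge\Tr Z_S\log W+D\bigl(Z_C\,\big\|\Tr_S[(W\otimes\I)\sigma]\bigr).
\]
\end{lem}

\begin{proof}
Diagonalize $W=\sum_xw_x\kb xx$, and let $Z_x$ and $\sigma_x$ be the corresponding diagonal blocks of $Z$ and $\sigma$. By data processing,
\[
D(Z\|\sigma)\ge\sum_xD(Z_x\|\sigma_x)=\Tr Z_S\log W+\sum_xD(Z_x\|w_x\sigma_x).
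\]
By data processing again, the last sum is at least $D(\sum Z_x\|\sum w_x\sigma_x)$.
\end{proof}

To estimate the last term in the lemma we use operator monotonicity of the logarithm, which gives
\begin{equation}\label{dom}
D(\tau\|A)\ge E(\tau)-\log\Tr B\qquad\text{if $0\le A\le B$ and $B$ is a PPT operator.}
\end{equation}

\subsection{Chains of partial transposes}

A {\it chain of length $k\ge1$} is a sequence of positive operators $A_0,\dots,A_k$ with $\pm A_j^\Gamma\le A_{j+1}$ for $j<k$. Such sequences define the hierarchies of \cite{WJZ,LMR}; see also \cite{FFF}. Traces do not decrease along a chain, and by \eqref{tensor} the termwise tensor product of two chains is a chain.

Let $\mathcal W_k$ be the set of first terms of the chains of length $k$ that end in $\I$. It is convex and contains $\I$. Tensor products of its members, on any systems, again belong to $\mathcal W_k$ {\it with the same $k$}.

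\begin{lem}[{\bf Domination by PPT operators}]\label{chain}\hfill
\begin{itemize}
\item[(a)] If $A_0,\dots,A_k$ is a chain and $A_j\le B$ for a PPT operator $B$, then $A_0\le B'$ for a PPT operator $B'$ with $\Tr B'=\Tr B+\sum_{i<j}\Tr A_i$.
\item[(b)] If $W\in\mathcal W_k$ acts on $S$ and $\sigma$ is a PPT state of $SC$, then $\Tr_S[(W\otimes\I)\sigma]\le B$ for a PPT operator $B$ with $\Tr B\le k+1$.
\item[(c)] If $A_0,\dots,A_d$ is a chain on a space of dimension $d$ and $\Tr A_d\le1$, then $D(\omega\|A_0)\ge E^\infty(\omega)-1$ for every state $\omega$ on that space.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $j\ge1$ the operator $A_{j-1}+B^\Gamma$ dominates $A_{j-1}$, and its partial transpose is at least $A_{j-1}^\Gamma+A_j\ge0$. Now use induction on $j$.

(b) Let $W=W_0,\dots,W_k=\I$ be a chain. Put $\sigma_j=\sigma$ for even $j$ and $\sigma_j=\sigma^\Gamma$ for odd $j$. The operators $A_j=\Tr_S[(W_j\otimes\I)\sigma_j]$ are positive and satisfy $A_j^\Gamma=\Tr_S[(W_j^\Gamma\otimes\I)\sigma_{j+1}]$, so they form a chain. Its last term is a PPT state, and (a) applies with $B=A_k$.

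(c) The $d$ operators $A_{j+1}-A_j^\Gamma$ are positive and their traces sum to at most 1. One of them is therefore at most $\I/d$. For this $j$ we have $A_j^\Gamma\ge-\I/d$, so $B=A_j+\I/d$ is a PPT operator of trace at most 2. Apply (a) to the chain of $m$-th tensor powers and to $B^{\otimes m}$. By \eqref{dom},
\[
mD(\omega\|A_0)\ge E(\omega^{\otimes m})-\log(2^m+d).
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

The next proposition says that a single member of $\mathcal W_d$ detects almost all of $E^\infty$. It is a quantitative dual form of the theorem of Ao, Philip and Streltsov \cite{APS} that the limit of the hierarchy gives $E^\infty$ after regularization.

\begin{prop}[{\bf A witness for $E^\infty$}]\label{witness}
For every state $\omega$ on a space of dimension $d$ there is a $W\in\mathcal W_d$ with $W>0$ and
\begin{equation}\label{wit}
\Tr\omega\log W\ge E^\infty(\omega)-\log\bigl(20(2+\log d)\bigr).
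\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal U$ be the set of all $W>0$ that satisfy \eqref{wit}. It is nonempty, convex and stable under adding positive operators. Suppose that it does not meet $\mathcal W_d$. Then there is a Hermitian $A\ne0$ with
\[
\sup_{W\in\mathcal W_d}\Tr AW\le\inf_{W\in\mathcal U}\Tr AW .
\]
The stability of $\mathcal U$ forces $A\ge0$. The supremum is finite and at least $\Tr A>0$, and we normalize it to be 1.

The supremum is a semidefinite program with constraints $W_0\ge0$ and $W_{j+1}\mp W_j^\Gamma\ge0$, where $W_d=\I$. The point $W_j=\frac{j+1}{d+1}\I$ is strictly feasible. By strong duality there are positive multipliers $P$ and $P_j^\pm$ such that
\[
A_0=A+P,\qquad A_{j+1}=P_j^++P_j^-
\]
satisfy $A_j^\Gamma=P_j^+-P_j^-$ for $j<d$, and $\Tr A_d=1$. These operators form a chain. So do the operators $A_j'=\frac12(A_j+\I/d)$, and Lemma \ref{chain}(c) gives $D(\omega\|A_0')\ge E^\infty(\omega)-1$.

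The eigenvalues of $A_0'$ lie in $[1/(2d),1]$. Round each of them up to an integer power of 2. The resulting operator $\tilde A$ has $v\le2+\log d$ distinct eigenvalues, and $A/2\le A_0'\le\tilde A\le2A_0'$. Let $\tilde\omega$ be the block diagonal part of $\omega$ with respect to the eigenspaces of $\tilde A$. It commutes with $\tilde A$, and $\omega\le v\tilde\omega$ by the pinching inequality \cite{H}. Put
\[
W=\tfrac15\,\tilde A^{-1}(\tilde\omega+\I/d)>0 .
\]
Then $\Tr AW\le2\Tr\tilde AW=4/5$, so $W\notin\mathcal U$. On the other hand,
\[
\Tr\omega\log W\ge D(\omega\|\tilde A)-\log(5v)\ge D(\omega\|A_0')-\log(10v)\ge E^\infty(\omega)-\log(20v),
\]
so $W\in\mathcal U$. This is a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

Suppose that $\rho^{\otimes n}$ is converted into $\omega^{\otimes m}$, $m=\lceil rn\rceil$, with error $\varepsilon_n\to0$. Let $Z$ and $\tau$ be as in \eqref{conv}, and let $d$ be the dimension of the space of $\omega$. Fix a block length $b$, put $k=d^b$, and take $W\in\mathcal W_k$ from Proposition \ref{witness} for the state $\omega^{\otimes b}$. Then $\hat W=W^{\otimes\lfloor m/b\rfloor}\otimes\I$ acts on $S'$ and belongs to $\mathcal W_k$.

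Apply Lemma \ref{piani} to $Z$, $\hat W$ and a PPT state that attains $E(Z)$. Lemma \ref{chain}(b) and \eqref{dom} give the second inequality in
\[
E(\rho^{\otimes n})+E(\tau)\ge E(Z)\ge\Tr Z_{S'}\log\hat W+E(\tau)-\log(k+1).
\]
The first is monotonicity and subadditivity of $E$. The term $E(\tau)$ cancels. Since $\log\hat W$ is a sum of terms that act on single blocks, we obtain
\[
E(\rho^{\otimes n})\ge\Bigl\lfloor\frac mb\Bigr\rfloor\Bigl(bE^\infty(\omega)-\log\bigl(20(2+b\log d)\bigr)-2\varepsilon_n\|\log W\|\Bigr)-\log(k+1).
\]
Neither $W$ nor $k$ depends on $n$. Divide by $n$, let $n\to\infty$, and then let $b\to\infty$. The result is $E^\infty(\rho)\ge rE^\infty(\omega)$, as required. \qed

\section{A two-qutrit example}

Let $P=\sum_{i=1}^3\kb{ii}{ii}$. The state of Lami and Regula is
\[
\omega_3=\tfrac12(P-\Phi_3).
\]
Without catalysts it has $E_d=\log\frac32$ and $E_c=1$, under PPT-preserving as well as non-entangling channels, and LOCC attains both rates \cite{LR}.

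Since $P/3$ is separable and $\omega_3\le\frac32\cdot P/3$, we can apply Proposition \ref{shot} with $K=\lceil(3/2)^n\rceil$, $\rho=T=\Phi_M$, $M\ge25K$ and $\varepsilon=0$. It shows that, for every $n$, fewer than $n\log\frac32+7$ Bell pairs and a catalyst produce $\omega_3^{\otimes n}$ with an error as small as we please. The catalyst thus lowers the cost from 1 to $\log\frac32$. The same state marks the limits of Theorem \ref{main}.

\begin{thm}[{\bf Two irreversible variants}]\label{limits}
The state $\omega_3$ has $E_d=\log\frac32$ and $E_c=1$ if the definition of conversion is changed in either of the following ways:
\begin{itemize}
\item[(a)] The channel must be non-entangling instead of PPT-preserving.
\item[(b)] The catalyst must be returned uncorrelated, $Z=Z_{S'}\otimes\tau$.
\end{itemize}
\end{thm}

Only the bounds $E_d\le\log\frac32$ and $E_c\ge1$ need proof. For the cost we use the witness of \cite{LR},
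\[
W_*=P-\tfrac32\Phi_3=\sum_{i,j}\bigl(\delta_{ij}-\tfrac12\bigr)\kb{ii}{jj}.
\]
It satisfies $W_*\omega_3=\omega_3$, $\|W_*\|=1$ and $\|W_*^\Gamma\|=\frac12$.

\subsection{Non-entangling channels}

\begin{proof}[Proof of Theorem \ref{limits}(a)]
{\it Distillation.} Here we follow \cite{LRS}. Let $E_s$ be defined like $E$, but with separable states, and suppose that $\omega_3^{\otimes n}$ is converted into $\Phi_M$ with error $\varepsilon$. The operator $W=\frac12(\I+M\Phi_M)$ is a multiple of the average of the product projections onto $\psi\otimes\bar\psi$. Hence $\Tr_{S'}[(W\otimes\I)\sigma]$ is separable, with trace at most 1, for every separable state $\sigma$ of $S'C$. Lemma \ref{piani} gives
\[
n\log\tfrac32+E_s(\tau)\ge E_s(Z)\ge(1-\varepsilon)\log M-1+E_s(\tau),
\]
and therefore $E_d\le\log\frac32$.

\smallskip
{\it Cost.} Let $\|\cdot\|_\wedge$ be the norm whose unit ball is the convex hull of the operators $\kb{\alpha\otimes\beta}{\alpha'\otimes\beta'}$, with unit vectors $\alpha,\alpha'$ on Alice's side and $\beta,\beta'$ on Bob's. Clearly $|\Tr X|\le\|X\|_\wedge$ and $\|\Phi_M\otimes X\|_\wedge\le M\|X\|_\wedge$. By polarization on each side, each generator of the unit ball is a combination of product states with coefficients of total modulus 4. Thus $\|\Lambda(X)\|_\wedge\le4\|X\|_\wedge$ for every non-entangling channel $\Lambda$.

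Consider the two-outcome measurement on a pair $S_1$ of qutrits given by $T_1=\Phi_3+\frac23(\I-P)$ and $T_0=\I-T_1$. For complex $x$ put
\[
W(x)=T_0+xT_1=W_*+(x+\tfrac12)T_1 .
\]
We claim that, for any operator $X$ on $S_1$ and a further bipartite system,
\begin{equation}\label{cb}
\bigl\|\Tr_{S_1}[(W(x)\otimes\I)X]\bigr\|_\wedge\le\bigl(\tfrac12+|x+\tfrac12|\bigr)\|X\|_\wedge .
\end{equation}
It suffices to take $X=\kb{\alpha\otimes\beta}{\alpha'\otimes\beta'}$. Write $\alpha=\sum_i|i\rangle\otimes\alpha_i$, and likewise for the other vectors. The partial trace against $\kb{ii}{jj}$ has norm $\|\alpha_j\|\|\beta_j\|\|\alpha_i'\|\|\beta_i'\|$, and the one against $\kb{ij}{ij}$ has norm $\|\alpha_i\|\|\beta_j\|\|\alpha_i'\|\|\beta_j'\|$. In both cases the sum over $i,j$ is at most 1 by the Cauchy--Schwarz inequality. So $W_*$ contributes at most $\frac12$ and $T_1$ at most $\frac13+\frac23$, which proves \eqref{cb}.

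Now suppose that $\Lambda$ and $\tau$ convert $\Phi_M$ into $\omega_3^{\otimes n}$ with error $\varepsilon$. As in \cite{GKS}, we reuse the catalyst. Run the channel $k$ times, each time with a fresh $\Phi_M$, and measure every output pair. The total number $\nu$ of outcomes 1 has the generating function
\[
f(x)=\mathbb E\,x^\nu=\Tr\mathcal L_x^k(\tau),\qquad
\mathcal L_x(X)=\Tr_{S'}\bigl[(W(x)^{\otimes n}\otimes\I)\Lambda(\Phi_M\otimes X)\bigr].
\]
Each $\mathcal L_x$ acts on $C$ alone, so no property of $\Lambda\otimes\mathrm{id}$ is needed to bound it. Applying \eqref{cb} to one pair at a time gives
\begin{equation}\label{fup}
|f(x)|\le\|\tau\|_\wedge\Bigl(4M\bigl(\tfrac12+|x+\tfrac12|\bigr)^n\Bigr)^k .
\end{equation}
Averaged over earlier outcomes, every round starts with the catalyst in the state $\tau$. Since $\Tr T_1\omega_3=0$, it follows that $\mathbb E\,\nu\le\varepsilon nk$. Jensen's inequality then gives $f(\frac12)\ge2^{-\varepsilon nk}$.

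The polynomial $f$ is bounded by 1 on the unit disc. The automorphism $z=(2x+1)/(2+x)$ of the disc takes $x=\frac12$ to $z=\frac45$, and $|x+\frac12|\le\frac32|z|$. Fix $0<\eta<\frac45$ and define $\theta\in(0,1)$ by $\eta^\theta=\frac45$. Hadamard's three-circle theorem for the radii $\eta,\frac45,1$ and the bound \eqref{fup} yield
\[
2^{-\varepsilon nk}\le\Bigl(\|\tau\|_\wedge\bigl(4M\,2^{-n}(1+3\eta)^n\bigr)^k\Bigr)^\theta .
\]
Letting $k\to\infty$ removes the catalyst and leaves
\[
\log M\ge n\bigl(1-\log(1+3\eta)-\varepsilon/\theta\bigr)-2 .
\]
Let first $n\to\infty$ with $\varepsilon\to0$, and then $\eta\to0$. This gives $E_c\ge1$.
\end{proof}

\subsection{Uncorrelated catalysts}

\begin{proof}[Proof of Theorem \ref{limits}(b)]
The bound on $E_d$ follows from Theorem \ref{main}, since $E^\infty(\omega_3)\le\log\frac32$. For the cost, let $\gamma(\rho)$ be the least value of $\Tr(A+B)$ over PPT operators with $\rho=A-B$. It is submultiplicative, does not increase under PPT-preserving channels, and is at least $\|\rho^\Gamma\|_1$. The choice $B=\I/M$ shows that $\gamma(\Phi_M)\le3M$.

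Suppose that $\Lambda(\Phi_M\otimes\tau)=\omega'\otimes\tau$ with $\dist(\omega',\omega_3^{\otimes n})\le\varepsilon$, and put $\mu=\|\omega'^{\,\Gamma}\|_1$. Testing $\omega'$ with $W_*^{\otimes n}$ gives $\mu\ge(1-2\varepsilon)2^n$. An optimal decomposition of $\omega'\otimes\tau$ provides a PPT operator $H=A+B$ with
\[
\pm\,\omega'^{\,\Gamma}\otimes\tau^\Gamma\le H^\Gamma,\qquad\mu\le\Tr H\le3M\gamma(\tau).
\]
Compress the inequality with the minus sign to the positive spectral subspace of $\omega'^{\,\Gamma}$, and the one with the plus sign to its orthogonal complement. Tracing out $S'$ and adding gives $H_C^\Gamma\ge-\mu\tau^\Gamma$. Hence $\tau+H_C/\mu$ and $H_C/\mu$ are PPT operators, and
\[
\gamma(\tau)\le1+6M\gamma(\tau)/\mu .
\]
If $\gamma(\tau)\ge2$ this implies $\mu\le12M$. Otherwise $\mu\le3M\gamma(\tau)\le6M$. In both cases $12M\ge(1-2\varepsilon)2^n$, so $E_c\ge1$.
\end{proof}

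\section{Summary and Conclusions}

1. Under PPT-preserving channels with correlated catalysts, the cost and the distillable entanglement of every finite dimensional bipartite state coincide. All conversion rates are ratios of the regularized PPT relative entropy.

\medskip\noindent
2. The correlation between catalyst and output can be made asymptotically negligible in trace distance, but reversibility is lost if it is forbidden altogether.

\medskip\noindent
3. Under non-entangling channels irreversibility survives arbitrary correlated catalysts. Together with \cite{LRS,APS}, this decides the question of catalytic reversibility for LOCC and for the completely PPT-preserving, non-entangling and PPT-preserving classes. Only the last is reversible.

\medskip\noindent
4. We have not shown that this class is the smallest reversible one. The catalysts constructed here are very large, and the least dimension that a catalyst must have remains unknown.

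\end{document}
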